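\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PA}{\mathbb{P}}
\newcommand{\EA}{\mathbb{E}}
\newcommand{\PAt}{\tilde{\mathbb{P}}}
\newcommand{\Po}{P_{\omega}}
\newcommand{\Eo}{E_{\omega}}
\newcommand{\Pto}{P_{\tilde\omega}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\card}{\mathop{\mathrm{card}}}

\begin{document}

\title[Slowdown and speedup of RWRE: a short proof]{On slowdown and speedup in
one-dimensional random environment: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fribergh, Gantert and Popov found the quenched and annealed exponents of
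slowdown, backtracking and speedup for transient random walks in an i.i.d.\
environment on~$\Z$. We give a short and elementary proof of all these results,
with and without reflection at the origin, under a slightly weaker moment
assumption. The main tool is an explicit Lyapunov function, obtained by
inserting a geometric weight in the formula for the mean time needed to advance
by one site. No decomposition into valleys, spectral estimate or renewal theory
is needed.
\end{abstract}

\maketitle

\section{Introduction and results}
\label{s_intro}

An environment is an i.i.d.\ sequence $\omega=(\omega_x,\,x\in\Z)$ of
$(0,1)$-valued random variables; $\PP$ and $\EE$ refer to its law. Given
$\omega$, the random walk in random environment (RWRE) $(X_n,\,n\ge0)$ jumps
from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. We write
$\Po^z,\Eo^z$ for the \emph{quenched} probability and expectation when $X_0=z$,
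and $\PA^z,\EA^z$ for their averages over $\omega$, the \emph{annealed} ones. The
superscript is dropped if $z=0$. Replacing $\omega_0$ by $1$ gives the
environment $\tilde\omega$ of the \emph{reflected} RWRE on $\Z_+$, whose quenched
and annealed laws are $\Pto$ and $\PAt$. For real $a$, let
$T_a=\min\{n\ge0:X_n=\lfloor a\rfloor\}$.

Put $\rho_x=(1-\omega_x)/\omega_x$. Our standing assumptions are
\begin{equation}
\label{hyp1}
-\infty<\EE[\ln\rho_0]<0
\end{equation}
and
\begin{equation}
\label{hyp2}
\EE[\rho_0^\kappa]=1\quad\text{and}\quad
\EE[\rho_0^\kappa\ln^+\rho_0]<\infty\qquad\text{for some }\kappa>0.
\end{equation}
The walk then tends to $+\infty$, and its speed is positive exactly when
$\kappa>1$ \cite{Solomon}. For $\kappa<1$ its typical displacement at time $n$ is
of order $n^\kappa$ \cite{KKS}.

Fribergh, Gantert and Popov \cite[Theorems 1.2--1.5]{FGP} computed the cost of
three kinds of deviation from this behaviour. Their results are the four theorems
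below. They assumed that $\EE[\rho_0^{-\epsilon_0}]<\infty$ for some
$\epsilon_0>0$; of this we keep only the consequence $\EE[\ln\rho_0]>-\infty$.

We begin with slowdown. In a fixed environment its probability is a stretched
exponential, and the hitting time of the reflected walk has an exponent of its
own.

\begin{theorem}
\label{t_qslow}
{\bf Slowdown, quenched.} Assume \eqref{hyp1} and \eqref{hyp2}, and let
$0<\nu<1\wedge\kappa$. Then, $\PP$-a.s.,
\begin{equation}
\label{q_refl}
\lim_{n\to\infty}\frac{\ln(-\ln\Pto[T_{n^\nu}>n])}{\ln n}=1-\frac\nu\kappa,
\end{equation}
and if $p_n$ is any one of $\Pto[X_n<n^\nu]$, $\Po[T_{n^\nu}>n]$,
$\Po[X_n<n^\nu]$, then
\begin{equation}
\label{q_other}
\lim_{n\to\infty}\frac{\ln(-\ln p_n)}{\ln n}
=\Bigl(1-\frac\nu\kappa\Bigr)\wedge\frac{\kappa}{\kappa+1}.
\end{equation}
\end{theorem}

After averaging, the decay is polynomial and the four exponents agree.

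\begin{theorem}
\label{t_aslow}
{\bf Slowdown, annealed.} Assume \eqref{hyp1} and \eqref{hyp2}, and let
$0<\nu<1\wedge\kappa$. Then
\[
\lim_{n\to\infty}\frac{\ln\PA[X_n<n^\nu]}{\ln n}
=\lim_{n\to\infty}\frac{\ln\PA[T_{n^\nu}>n]}{\ln n}=-(\kappa-\nu),
\]
and likewise for $\PAt$.
\end{theorem}

The walk on $\Z$ may also travel far in the wrong direction.

\begin{theorem}
\label{t_back}
{\bf Backtracking.} Assume \eqref{hyp1} and \eqref{hyp2}, and let $0<\nu<1$.
Then, $\PP$-a.s.,
\begin{equation}
\label{back_q}
\lim_{n\to\infty}\frac{\ln(-\ln\Po[X_n<-n^\nu])}{\ln n}
=\nu\vee\frac\kappa{\kappa+1},
\end{equation}
and if $p_n$ is any one of $\PA[X_n<-n^\nu]$, $\PA[T_{-n^\nu}<n]$,
$\Po[T_{-n^\nu}<n]$, then
\begin{equation}
\label{back_other}
\lim_{n\to\infty}\frac{\ln(-\ln p_n)}{\ln n}=\nu.
\end{equation}
\end{theorem}

Lastly, for $\kappa<1$ there is room for an unusually fast but sublinear motion.

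\begin{theorem}
\label{t_speed}
{\bf Speedup.} Assume \eqref{hyp1} and \eqref{hyp2}, and let $\kappa<\nu<1$. If
$p_n$ is the quenched or the annealed probability of $\{X_n>n^\nu\}$ or of
$\{T_{n^\nu}<n\}$, with or without reflection, then ($\PP$-a.s.\ in the quenched
case)
\[
\lim_{n\to\infty}\frac{\ln(-\ln p_n)}{\ln n}=\frac{\nu-\kappa}{1-\kappa}.
\]
\end{theorem}

The proof in \cite{FGP} cuts the environment into valleys depending on $n$,
counts them by depth using renewal theory, controls their exit times by a
spectral gap estimate, and follows the walk induced on their boundaries. We
replace this construction by a single stationary sequence $(a_x)$, defined in
\eqref{def_a}, which is the mean time to go from $x$ to $x+1$ with a geometric
weight inserted. The weight costs an arbitrarily small amount of integrability.
In return, a one-step computation shows that products of the factors
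$1+\lambda a_x$ form a Lyapunov function (Proposition~\ref{p_upper}). This gives
all the upper bounds for slowdown, for every $\kappa$ at once. The same sequence
also selects the sites where the walk has to hurry in order to speed up.

Let us situate this among earlier works. Linear slowdown for $\kappa>1$ was
studied in \cite{DPZ} (annealed) and \cite{GZ} (quenched). For $\kappa\le1$,
Buraczewski and Dyszewski \cite{BD} sharpened Theorem~\ref{t_aslow} to exact
asymptotics under additional assumptions, by means of branching processes.
Explicit Lyapunov functions for RWRE appear in \cite{CMP}. Two estimates are
close to Proposition~\ref{p_upper}. Ahn and Peterson \cite{AP} bound
$\Eo[e^{\lambda T}]$, for a hitting time $T$, in terms of mean crossing times.
They need $1/\lambda$ to exceed the mean time to cross the whole interval, whereas
our condition involves one site at a time. Dembo, Fukushima and Kubota \cite{DFK}
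bound one-step exponential moments by geometrically weighted sums of Green
functions, for uniformly biased walks with holding times; our weights play the
same role as theirs. The strategies behind the lower bounds for slowdown and
backtracking are taken from \cite{FGP}, and so is the idea that speedup is
governed by the number of deep traps. Lemma~\ref{l_product} uses the expansion
from Khas'minskii's lemma \cite{Kh}. The only facts about RWRE that we quote
without proof are transience and the classical formulas \eqref{exit} and
\eqref{mean}.

Section~\ref{s_basic} collects standard material. Traps and the sequence $(a_x)$
are introduced in Section~\ref{s_env}, and they yield the two confinement bounds
of Section~\ref{s_conf}. Sections \ref{s_qslow}--\ref{s_speed} prove the four
theorems in turn. The positive constants $c,C$ may change from line to line. They
may depend on the law of the environment, on the fixed parameters $\nu,q,r,s$
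and, in almost sure statements, on $\omega$. The parameters $s<\kappa<r$ are
eventually sent to $\kappa$ along sequences, so that only countably many null
sets occur.

\section{Notation and classical facts}
\label{s_basic}

Unless the two models are distinguished, every statement and proof applies also
to the reflected walk (started in $\Z_+$). Quantities attached to the environment
are always computed from $\omega$, not from $\tilde\omega$. Intervals have
integer endpoints. Since $\rho_0$ is not a.s.\ constant, Jensen's inequality and
\eqref{hyp2} give
\begin{equation}
\label{less1}
\EE[\rho_0^s]<1\qquad\text{for }0<s<\kappa.
\end{equation}

Define the potential by $V(0)=0$ and $V(x)-V(x-1)=\ln\rho_x$. For $a<x<b$ (and
$a\ge0$ if there is reflection),
\begin{equation}
\label{exit}
\Po^x[T_b<T_a]=\frac{\sum_{y=a}^{x-1}e^{V(y)}}{\sum_{y=a}^{b-1}e^{V(y)}}.
\end{equation}
The times $\tau_x=T_{x+1}-T_x$, $x\ge0$, are independent under $\Po$, and
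\begin{equation}
\label{mean}
\Eo[\tau_x]=\sum_{j\le x}(1+\rho_j)\rho_{j+1}\cdots\rho_x ,
\end{equation}
where an empty product is $1$, and $\rho_0$ is replaced by $0$ if there is
reflection. See \cite[Section 2.1]{Zeitouni} for both formulas.

For nonnegative functions $Y_n$ of the environment, Markov's inequality and the
Borel--Cantelli lemma show that
\begin{equation}
\label{transfer}
Y_n\le n^2\,\EE[Y_n]\qquad\text{for all large $n$, $\PP$-a.s.}
\end{equation}
So, for $\beta>0$, an annealed upper bound $\exp(-n^{\beta+o(1)})$ implies the
same quenched upper bound. An almost sure quenched lower bound of this form
implies the annealed one, because for each $\epsilon>0$ the quenched probability
exceeds $\exp(-n^{\beta+\epsilon})$ with $\PP$-probability tending to $1$.

We also need the following well-known bound (compare \cite[Lemma 2.2]{DPZ}).

\begin{lemma}
\label{l_back}
For all $x$ and all integers $\ell\ge1$, we have
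$\PA^x[T_{x-\ell}<\infty]\le Ce^{-c\ell}$.
\end{lemma}

\begin{proof}
Let $a=x-\ell$. With reflection the probability is zero if $a<0$ and unchanged if
$a\ge0$, so consider the walk on $\Z$. Letting $b\to\infty$ in \eqref{exit}, we
get $\Po^x[T_a<\infty]\le\sum_{y\ge x}\rho_{a+1}\cdots\rho_y$. Put
$h=(1\wedge\kappa)/2$. A probability is at most its $h$-th power, and
$z\mapsto z^h$ is subadditive. Hence
$\PA^x[T_a<\infty]\le\sum_{k\ge\ell}(\EE[\rho_0^h])^k$, and \eqref{less1}
applies.
\end{proof}

\section{Estimates on the environment}
\label{s_env}

\subsection{Traps}
For $M\ge2$, call $[x,y]$ an \emph{$M$-trap} if
$\rho_{x+1}\cdots\rho_{y-1}\ge M$. This depends only on the sites in the interior
of $[x,y]$.

\begin{lemma}
\label{l_traps}
Fix $r>\kappa$ and let $M$ be large enough. Every interval of length
$\ell\ge(\ln M)^2$ contains non-random subintervals with disjoint interiors such
that the number $N$ of $M$-traps among them satisfies
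\[
\EE[z^N]\le\exp\bigl(-(1-z)\ell M^{-r}\bigr),\qquad 0\le z\le1.
\]
In particular, $\PP[N=0]\le\exp(-\ell M^{-r})$.
\end{lemma}

\begin{proof}
We use Cram\'er's change of measure. Let $\mathbf{Q}$ make the $\rho_x$ i.i.d.,
each with density $\rho_x^\kappa$ with respect to its original law. Under
$\mathbf{Q}$, the mean of $\ln\rho_0$ is $\theta=\EE[\rho_0^\kappa\ln\rho_0]$. It
is finite by \eqref{hyp2}, and positive because $v\ln v>v-1$ for $v\ne1$. Choose
$\epsilon>0$ with $\kappa(1+2\epsilon)<r$, and let
$k=\lceil(1+\epsilon)\theta^{-1}\ln M\rceil$. By the law of large numbers, the
event $\{M\le\rho_1\cdots\rho_k\le M^{1+2\epsilon}\}$ has
$\mathbf{Q}$-probability at least $1/2$ for large $M$. Therefore
\[
p:=\PP[\rho_1\cdots\rho_k\ge M]\ge\tfrac12M^{-\kappa(1+2\epsilon)}.
\]
Take $J=\lfloor\ell/(k+1)\rfloor$ consecutive subintervals of length $k+1$. Then
$N$ is binomial with parameters $J$ and $p$, so $\EE[z^N]\le e^{-(1-z)Jp}$.
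Since $k=O(\ln M)$, we have $Jp\ge\ell M^{-r}$ for large $M$.
\end{proof}

Apply the lemma with $\ell=L$, $M=L^{1/r}$ and an exponent $r'\in(\kappa,r)$ in
place of $r$. As $\exp(-L^{1-r/r}L^{1-r'/r})=\exp(-L^{1-r'/r})$ is summable in
$L$, we obtain for each $r>\kappa$ that, $\PP$-a.s.\ for all large $L$,
\begin{equation}
\label{traps_as}
\text{both $[0,L]$ and $[-2L,-L]$ contain an $L^{1/r}$-trap.}
\end{equation}

\subsection{Weighted crossing times}
Fix $s\in(0,\kappa)$ and put $t=1\wedge s$. By \eqref{less1} we can choose $q>1$
with $\EE[(q\rho_0)^s]<1$. Define
\begin{equation}
\label{def_a}
a_x=\sum_{j\le x}q^{x-j+1}(1+\rho_j)\rho_{j+1}\cdots\rho_x .
\end{equation}
The $s$-th moment of the term with index $j$ is a constant times
$(\EE[(q\rho_0)^s])^{x-j}$. Hence $\EE[a_x^s]<\infty$, by subadditivity if
$s\le1$ and by Minkowski's inequality if $s>1$. Separating the term $j=x$ gives
$a_x=q(1+\rho_x)+q\rho_xa_{x-1}$, that is,
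\begin{equation}
\label{rec}
\frac{\omega_xa_x}{q}=1+(1-\omega_x)a_{x-1}.
\end{equation}
In particular $a_x\ge q/\omega_x>q$. Also, $\Eo[\tau_x]\le a_x$ by \eqref{mean}.

The sequence $(a_x)$ is stationary, and $-\ln(1-\omega_0)=\ln(1+\rho_0^{-1})$ is
integrable by \eqref{hyp1}. By the ergodic theorem, $\PP$-a.s.\ there is
$C=C(\omega)$ such that, for all $L\ge1$,
\begin{equation}
\label{ergodic}
\sum_{|x|\le L}a_x^s\le CL
\qquad\text{and}\qquad
\prod_{|x|\le L}(1-\omega_x)\ge e^{-CL}.
\end{equation}

\section{Bounds on the probability of confinement}
\label{s_conf}

The lower bound comes from counting returns to the left end of a trap.

\begin{proposition}
\label{p_lower}
If $[x,y]$ is an $M$-trap, then $\Po^x[T_y>n]\ge e^{-2n/M}$ for all integers
$n\ge1$.
\end{proposition}

\begin{proof}
By \eqref{exit}, the probability of reaching $y$ before returning to $x$ is at
most $\Po^{x+1}[T_y<T_x]\le e^{V(x)-V(y-1)}\le1/M$. So the walk returns $n$ times
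to $x$ before $T_y$ with probability at least $(1-1/M)^n\ge e^{-2n/M}$.
\end{proof}

The upper bound is the heart of the paper. Let $\sigma_L=T_{-L}\wedge T_L$.

\begin{proposition}
\label{p_upper}
Let $L,m,n$ be positive integers, and let $\lambda>0$ satisfy
$1+\lambda a_x\le q$ for all $|x|<L$. Then
\[
\Po[X_n\le m,\ \sigma_L>n]\le e^{-\lambda n}\prod_{x=0}^{m-1}(1+\lambda a_x).
\]
\end{proposition}

\begin{proof}
Define a positive decreasing function $u$ on $\Z$ by $u(0)=1$ and
$u(x+1)=u(x)/(1+\lambda a_x)$. For $|x|<L$,
\begin{align*}
\frac{\Eo^x[u(X_1)]}{u(x)}
&=\frac{\omega_x}{1+\lambda a_x}+(1-\omega_x)(1+\lambda a_{x-1})\\
&=1-\lambda\Bigl(\frac{\omega_xa_x}{1+\lambda a_x}-(1-\omega_x)a_{x-1}\Bigr)
\le1-\lambda
\end{align*}
by \eqref{rec}. At a reflecting origin the ratio is
$1-\lambda a_0/(1+\lambda a_0)$, which is again at most $1-\lambda$ because
$a_0\ge q$. By the Markov property and induction on $n$, it follows that
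$\Eo[u(X_n);\sigma_L>n]\le e^{-\lambda n}$. Finally, $u(X_n)\ge u(m)$ when
$X_n\le m$, and $1/u(m)$ is the product in the statement.
\end{proof}

To remove the restriction $\sigma_L>n$, let $R_L$ be the event that the walk
visits $-L$, or visits $\lfloor L/2\rfloor$ after time $T_L$. For $L\ge2m$,
\begin{equation}
\label{split}
\{X_n\le m\}\subset\{X_n\le m,\ \sigma_L>n\}\cup R_L,
\qquad\PA[R_L]\le Ce^{-cL},
\end{equation}
where the bound follows from Lemma~\ref{l_back} and the strong Markov property
under $\Po$.

\section{Quenched slowdown}
\label{s_qslow}

We prove Theorem~\ref{t_qslow}. The exponents can be read off as follows.
Staying for time $n$ within distance $L$ of the origin has probability about
$\exp(-nL^{-1/\kappa})$, and moving a distance $L$ against the drift has
probability about $e^{-L}$. The two balance at $L=n^{\kappa/(\kappa+1)}$. For the
hitting time of the reflected walk there is no choice, since the walk must stay
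in $[0,n^\nu]$.

From now on $m=\lfloor n^\nu\rfloor$, so that
\begin{equation}
\label{incl}
\{T_m>n\}\subset\{X_n<n^\nu\}\subset\{X_n\le m\}.
\end{equation}

\subsection{Upper bounds}
Take $s\in(\nu,\kappa)$, so that $\nu<t\le1$. Since $a_x^t\le a_x^s$, the first
bound in \eqref{ergodic} gives
\[
\max_{|x|\le L}a_x\le(CL)^{1/s},\qquad
\sum_{x=0}^{m-1}a_x\le\Bigl(\sum_{x=0}^{m-1}a_x^t\Bigr)^{1/t}\le(Cm)^{1/t}=o(n).
\]
Apply Proposition~\ref{p_upper} with $\lambda=(q-1)(CL)^{-1/s}$ and use
$1+v\le e^v$. We get, $\PP$-a.s.\ for all large $n$ and all $L\ge1$,
\begin{equation}
\label{q_conf}
\Po[X_n\le m,\ \sigma_L>n]\le e^{-\lambda n/2}=\exp(-cnL^{-1/s}).
\end{equation}

For the reflected walk, $T_m=\sigma_m$. Taking $L=m$ and letting
$s\uparrow\kappa$, we obtain $\Pto[T_m>n]\le\exp(-n^{1-\nu/\kappa+o(1)})$.

For the other three probabilities, let $\mu=\nu\vee\frac\kappa{\kappa+1}$ and
$L=2\lceil n^\mu\rceil$. By \eqref{split}, \eqref{transfer} and \eqref{q_conf},
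in both models,
\[
\Po[X_n\le m]\le\exp(-cn^{1-\mu/s})+Cn^2\exp(-cn^\mu)
\]
for large $n$. Now
$1-\frac\mu\kappa=(1-\frac\nu\kappa)\wedge\frac\kappa{\kappa+1}\le\mu$. So,
letting $s\uparrow\kappa$ and using \eqref{incl}, we obtain the upper bound on
$p_n$ required for \eqref{q_other}.

\subsection{Lower bounds}
Take $r>\kappa$. On its way to $L$ the walk visits the left end of every trap in
$[0,L]$. By \eqref{traps_as} and Proposition~\ref{p_lower}, in both models,
$\PP$-a.s.\ for all large $L$ and all $n$,
\begin{equation}
\label{q_trap}
\Po[T_L>n]\ge\exp(-2nL^{-1/r}).
\end{equation}
Take $L=m$ and let $r\downarrow\kappa$. By \eqref{incl}, all four probabilities
in the theorem are at least $\exp(-n^{1-\nu/\kappa+o(1)})$. This proves
\eqref{q_refl}.

Next, let $\frac\kappa{\kappa+1}\le\alpha<1$ and $L=\lceil n^\alpha\rceil$. The
walk on $\Z$ can step straight to the left end of an $L^{1/r}$-trap in
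$[-2L,-L]$, and then avoid its right end for $n$ steps. By \eqref{traps_as},
\eqref{ergodic} and Proposition~\ref{p_lower},
\[
\Po[T_1>n,\ X_n<-L]\ge e^{-CL}\exp(-2nL^{-1/r}).
\]
The reflected walk can stay below $L$ until time $n-L$, and during the last $L$
steps move left whenever it is not at $0$. It then ends in $\{0,1\}$, so that by
\eqref{q_trap} and \eqref{ergodic},
\begin{align*}
\Pto[X_n\le1]&\ge\Pto[T_L>n-L]\,(1-\omega_1)^L\prod_{x=1}^L(1-\omega_x)\\
&\ge e^{-CL}\exp(-2nL^{-1/r}).
\end{align*}
Since $1-\alpha/\kappa\le\alpha$, letting $r\downarrow\kappa$ gives, $\PP$-a.s.,
\begin{equation}
\label{q_left}
\Po[T_1>n,\ X_n<-n^\alpha]\wedge\Pto[X_n\le1]\ge\exp(-n^{\alpha+o(1)}).
\end{equation}
With $\alpha=\frac\kappa{\kappa+1}$, this shows that each $p_n$ in
\eqref{q_other} is also at least $\exp(-n^{\kappa/(\kappa+1)+o(1)})$.
Theorem~\ref{t_qslow} is proved. \qed

\section{Annealed slowdown}
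\label{s_aslow}

By \eqref{incl}, Theorem~\ref{t_aslow} follows from a lower bound on
$\PA[T_m>n]$ and an upper bound on $\PA[X_n\le m]$.

\subsection{Lower bound}
Let $r>\kappa$. By Lemma~\ref{l_traps}, for large $n$ the interval $[0,m]$
contains an $n$-trap with probability at least
$1-\exp(-mn^{-r})\ge\frac12mn^{-r}$. In that case $\Po[T_m>n]\ge e^{-2}$ by
Proposition~\ref{p_lower}. Hence $\PA[T_m>n]\ge cn^{\nu-r}$, and we let
$r\downarrow\kappa$.

\subsection{Upper bound}
Take $s\in(\nu,\kappa)$ and $M=n/(\ln n)^2$, so that $m\le M^t$ for large $n$.
Put $b_x=a_x\mathbf{1}\{a_x\le M\}$. We average the product in
Proposition~\ref{p_upper} after this truncation.

\begin{lemma}
\label{l_product}
There is a constant $K$ such that, if $m\le M^t$ and $0<\lambda\le1/(2KM)$, then
$\EE\bigl[\prod_{x=0}^{m-1}(1+\lambda b_x)\bigr]\le2$.
\end{lemma}

\begin{proof}
Let $\FF_x$ be generated by $(\omega_j,\,j\le x)$, and let
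$\gamma=\EE[(q\rho_0)^t]$, which is less than $1$ by Jensen's inequality. For
$y>x$, the terms with $j\le x$ in the series for $a_y$ add up to
$(q\rho_{x+1})\cdots(q\rho_y)a_x$. The rest of the series is independent of
$\FF_x$ and at most $a_y$. As $t\le1$, we get
\[
\EE[a_y^t\mid\FF_x]\le\gamma^{y-x}a_x^t+\EE[a_0^t].
\]
Put $K=(1-\gamma)^{-1}+\EE[a_0^t]$. Since $b_y\le M^{1-t}a_y^t$ and $m\le M^t$,
we have $\sum_{y=0}^{m-1}\EE[b_y]\le KM$ and, for $0\le x<m$,
\[
\sum_{y=x+1}^{m-1}\EE[b_y\mid\FF_x]\le KM\qquad\text{on }\{b_x\neq0\}.
\]
Summing over the largest index first, we obtain by induction on $k$ that
\[
\sum_{0\le x_1<\dots<x_k<m}\EE[b_{x_1}\cdots b_{x_k}]\le(KM)^k.
\]
Expanding the product, its mean is at most $\sum_{k\ge0}(\lambda KM)^k\le2$.
\end{proof}

Let $L=2m$ and $\lambda=\min\{q-1,1/(2K)\}/M$. Outside an event of
$\PP$-probability at most $4mM^{-s}\EE[a_0^s]$, we have $a_x=b_x\le M$ for all
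$|x|<L$, and Proposition~\ref{p_upper} applies. With Lemma~\ref{l_product} and
\eqref{split}, this yields
\[
\PA[X_n\le m]\le CmM^{-s}+2e^{-c(\ln n)^2}+Ce^{-cm}=n^{\nu-s+o(1)}.
\]
Letting $s\uparrow\kappa$ completes the proof of Theorem~\ref{t_aslow}. \qed

\section{Backtracking}
\label{s_back}

Here there is no reflection. Let $L=\lceil n^\nu\rceil$, so that
$T_{-n^\nu}=T_{-L}$. Both events in Theorem~\ref{t_back} imply $T_{-L}<\infty$.
By Lemma~\ref{l_back} and \eqref{transfer}, their annealed and quenched
probabilities are at most $\exp(-n^{\nu+o(1)})$.

\subsection{The hitting time}
Making $L$ steps to the left gives $\Po[T_{-L}<n]\ge e^{-CL}$ for large $n$, by
\eqref{ergodic}. As noted after \eqref{transfer}, the annealed lower bound
follows. This proves \eqref{back_other} for the hitting time.

\subsection{The position, quenched}
Theorem~\ref{t_qslow} supplies a second upper bound,
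\[
\Po[X_n<-n^\nu]\le\Po[X_n<n^{\kappa/(\kappa+1)}]
=\exp(-n^{\kappa/(\kappa+1)+o(1)}).
\]
The smaller of the two upper bounds matches the lower bound \eqref{q_left} with
$\alpha=\nu\vee\frac\kappa{\kappa+1}$. This proves \eqref{back_q}.

\subsection{The position, annealed}
Since $\EE[\rho_0^\kappa]=1$ and $\rho_0$ is not constant, there is $\delta>0$
with $p:=\PP[\rho_0>1+\delta]>0$. With probability $p^{2L}$ we have
$\rho_x>1+\delta$ for all $-2L<x\le0$. In such an environment, the first $2L$
steps go left with probability at least $2^{-2L}$, and $[-2L,-L]$ is an $n$-trap
if $n$ is large. By Proposition~\ref{p_lower},
$\PA[X_n<-L]\ge e^{-2}(p/2)^{2L}$. Theorem~\ref{t_back} is proved. \qed

\section{Speedup}
\label{s_speed}

Now $\kappa<\nu<1$, and again $m=\lfloor n^\nu\rfloor$. We have
$\{X_n>n^\nu\}\subset\{T_m<n\}$. By the remarks after \eqref{transfer}, it
suffices to bound $\Po[X_n>n^\nu]$ from below and $\PA[T_m<n]$ from above.

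\subsection{Lower bound}
Take $s\in(0,\kappa)$, put $M=n^{(1-\nu)/(1-s)}/\ln n$, and split
$\{0,\dots,2m-1\}$ into the set $B$ of sites with $a_x>M$ and the set $G$ of the
others. By \eqref{ergodic}, $\PP$-a.s.,
\begin{gather*}
\card B\le CmM^{-s}=n^{\frac{\nu-s}{1-s}+o(1)},\\
\sum_{x\in G}\Eo[\tau_x]\le\sum_{x\in G}M^{1-s}a_x^s\le CmM^{1-s}=o(n).
\end{gather*}
So for large $n$, Markov's inequality gives $\sum_{x\in G}\tau_x\le n/2$ with
quenched probability at least $1/2$. For $x\in B$ we require $\tau_x=1$. This has
probability at least $\omega_x\ge1/a_x\ge n^{-C}$, by \eqref{ergodic} again. The
$\tau_x$ are independent and $\card B\le2m\le n/2$, so
\[
\Po[T_{2m}\le n]\ge\tfrac12\,n^{-C\card B}
\ge\exp\bigl(-n^{\frac{\nu-s}{1-s}+o(1)}\bigr).
\]
By Lemma~\ref{l_back} and \eqref{transfer}, $\Po^{2m}[T_m=\infty]\ge1/2$ for
large $n$. Hence $\Po[X_n>n^\nu]\ge\frac12\Po[T_{2m}\le n]$, and we let
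$s\uparrow\kappa$.

\subsection{Upper bound}
Take $r\in(\kappa,\nu)$ and $M=\lceil n^{(1-\nu)/(1-r)}\ln n\rceil$. Consider the
subintervals $[x,y]$ of $[0,m]$ given by Lemma~\ref{l_traps}, and let $N$ of them
be $M$-traps. Their crossing times $T_y-T_x$ are independent under $\Po$, and add
up to at most $T_m$. For an $M$-trap, $\Po[T_y-T_x>M]\ge e^{-2}$ by
Proposition~\ref{p_lower}, so that
\[
\Eo[e^{-(T_y-T_x)/M}]\le z:=1-e^{-2}(1-e^{-1})<1.
\]
Thus $\Eo[e^{-T_m/M}]\le z^N$, and
\[
\PA[T_m<n]\le e^{n/M}\,\EE[z^N]\le\exp\Bigl(\frac nM-(1-z)mM^{-r}\Bigr).
\]
Since $mM^{1-r}/n\to\infty$, for large $n$ the right-hand side is at most
\[
e^{-n/M}=\exp\bigl(-n^{\frac{\nu-r}{1-r}+o(1)}\bigr).
\]
Letting $r\downarrow\kappa$ completes the proof of Theorem~\ref{t_speed}. \qed

\end{document}
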